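\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\ks}{\mathrm{k}^{\mathrm{sol}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\cl}{\mathrm{cl}}

\title[Sharp Lieb--Thirring constants on the sphere]
{The sharp Lieb--Thirring constant on the sphere is the Euclidean one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sharp constant in the Lieb--Thirring inequality for
orthonormal families with zero mean on $\Sp^2$ is equal to the sharp constant
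in $\R^2$. In particular, it does not exceed $1/(\sqrt3\,\pi)$. The same is
true on the square torus. For vector fields on $\Sp^2$, and for a single
function on $\Sp^2$ or $\T^2$, the sharp constants are also the planar ones.
For eigenvalue moments of order $\gamma\ge3/2$ we obtain the semiclassical
constant for the vector Laplacian and the Stokes operator on $\Sp^2$. As an
application we lower the bound for the dimension of the Navier--Stokes
attractor in a spherical domain.
\end{abstract}

\subjclass[2020]{35P15, 26D10, 35Q30}
\keywords{Lieb--Thirring inequalities, sharp constants, stereographic
projection, Ladyzhenskaya inequality, attractors}

\maketitle

\section{Introduction}\label{sec1}

The Lieb--Thirring inequalities \cite{LT} bound the moments of the negative
eigenvalues of a Schr\"odinger operator in $L_2(\R^d)$:
\begin{equation}\label{LT}
\Tr(-\Delta-V)_-^\gamma\le\LL_{\gamma,d}\int_{\R^d}V_+(x)^{\gamma+d/2}dx.
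\end{equation}
Throughout, $\LL_{\gamma,d}$ is the smallest possible constant. It is never
less than the semiclassical constant
$$
\LL^{\cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\Gamma(\gamma+d/2+1)},
$$
and Laptev and Weidl \cite{LW} proved that the two are equal for
$\gamma\ge3/2$. For $\gamma=1$ their ratio was bounded by $\pi/\sqrt3$ in
\cite{DLL}, by $1.456$ in \cite{FHJN}, and recently by $2/\sqrt3$ by Read and
Schulz \cite[Theorem~2]{RS}.

For $\gamma=1$ and $d=2$ the dual form of \eqref{LT} says that every
orthonormal family $\{\varphi_j\}_{j=1}^N\subset H^1(\R^2)$ satisfies
\begin{equation}\label{plane}
\int_{\R^2}\biggl(\sum_{j=1}^N|\varphi_j|^2\biggr)^2dx\le
\kk\sum_{j=1}^N\|\nabla\varphi_j\|^2,\qquad \kk:=4\LL_{1,2},
\end{equation}
where $\kk$ is sharp and $\|\cdot\|$ is the $L_2$ norm. For $N=1$ the sharp
constant is $\kk_1=2/\|Q\|^2$, where $Q\in H^1(\R^2)$ is the positive radial
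solution of $-\Delta Q+Q=Q^3$, see \cite{W}. Together with \cite{RS} this gives
\begin{equation}\label{num}
0.1709\ldots=\kk_1\le\kk\le\frac1{\sqrt3\,\pi}=0.1837\ldots\,.
\end{equation}
The conjecture of Lieb and Thirring in this case is that $\kk=\kk_1$.

Our subject is the analogue of \eqref{plane} on the unit sphere $M=\Sp^2$ and
on the square torus $M=\T^2$. Let $\kk(M)$ be the smallest constant such that
\begin{equation}\label{kM}
\int_M\biggl(\sum_{j=1}^N|\psi_j|^2\biggr)^2dM\le
\kk(M)\sum_{j=1}^N\|\nabla\psi_j\|^2
\end{equation}
for all orthonormal families in $H^1(M)$ with $\int_M\psi_j\,dM=0$. Explicit
bounds on the sphere go back to Ilyin \cite{I93}, who obtained $\kk(M)\le3/2$
for both manifolds in \cite{I12}. Using Rumin's method, Ilyin and Laptev
\cite{IL} proved that $\kk(\Sp^2)\le9/(4\pi)$ and $\kk(\T^2)\le6/\pi^2$. The
best earlier estimate known to us is that of Ilyin, Laptev and Zelik
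\cite{ILZ}, based on the method of \cite{FHJN}:
\begin{equation}\label{ILZ}
\kk(M)\le\frac{3\pi}{32}=0.2945\ldots\,.
\end{equation}

Each of these works adapts a particular Euclidean proof to the manifold. Here
we transfer the Euclidean inequality itself, with no loss in the constant.
In Section~\ref{sec2} we prove that:
\begin{itemize}
\item[] for scalar families with zero mean
\begin{equation}\label{item1}
\kk(\Sp^2)=\kk(\T^2)=\kk\le\frac1{\sqrt3\,\pi}\,;
\end{equation}
\item[] for vector fields in any domain $\Omega\subseteq\Sp^2$ the sharp
constant is $2\kk$, and for divergence free fields it is equal to the
corresponding planar constant $\ks\le\kk$;
\medskip
\item[] for scalar families in $H^1_0(\Omega)$, $|\Omega|<4\pi$, the constant
is at most $4\pi\kk/(4\pi-|\Omega|)$;
\medskip
\item[] for one function with zero mean on $\Sp^2$ or $\T^2$ the sharp constant
is $\kk_1=2/\|Q\|^2$.
\end{itemize}

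We do not determine the numerical value of $\kk$. By \eqref{num} our explicit
bound is within $8\%$ of the optimal one, and by \eqref{item1} the equality
$\kk(\Sp^2)=2/\|Q\|^2$ is equivalent to the Lieb--Thirring conjecture for
$\gamma=1$, $d=2$.

The proof on the sphere has two steps. Stereographic projection turns
\eqref{plane} into a weighted inequality, and averaging over the pole removes
the weight at the price of replacing $-\Delta$ by $-\Delta+\frac12$. We then
adjoin the constant function to the family, and the resulting increase of the
density outweighs this shift. Stereographic projection was used for the
conformally invariant problem $\gamma=0$ by Glaser, Grosse and Martin
\cite{GGM}, see also \cite{F}. Averaging over the pole has been applied to the
Sobolev inequality for one function by Frank, Jin, Wang and Xiong; see the
account in \cite[Section~2.4]{ZZ}. On the torus we average over quasi-momenta
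instead, which is closely related to the periodic Lieb--Thirring inequality of
Frank, Gontier and Lewin \cite{FGL}.

In Section~\ref{sec3} we show that \eqref{LT} holds on $\Sp^d$ with the same
constant $\LL_{\gamma,d}$ for all $\gamma\ge1$ and $d\ge2$, after an explicit
shift of the Laplacian. For vector fields on $\Sp^2$ and $\gamma\ge3/2$ no
shift is needed, and the sharp constant is the semiclassical one.

In Section~\ref{sec4} we apply the results to the attractor $\mathscr A$ of
the Navier--Stokes system in $\Omega\subset\Sp^2$ with viscosity $\nu$ and
force $f$, and obtain
\begin{equation}\label{dimintro}
\dim_F\mathscr A\le\frac1{3^{1/4}(2\pi)^{3/2}}\frac{\|f\||\Omega|}{\nu^2}
=0.048\ldots\cdot\frac{\|f\||\Omega|}{\nu^2}\,.
\end{equation}
The coefficient is $0.095\ldots$ in \cite{IL}, and the constant of \cite{ILZ}
gives $0.061\ldots$\,.

\section{Sharp Lieb--Thirring constants on $\Sp^2$ and $\T^2$}\label{sec2}

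We start with two preliminary observations. Call a finite family of complex
functions \emph{suborthonormal} if its Gram matrix is at most $I$. Inequality
\eqref{plane} holds for such families as well. Indeed, the operator
$\sum_j(\cdot,\varphi_j)\varphi_j$ then lies between $0$ and $I$, so that with
$\rho=\sum_j|\varphi_j|^2$ we obtain from \eqref{LT}
$$
\sum_j\|\nabla\varphi_j\|^2-\int_{\R^2}V\rho\,dx\ge-\LL_{1,2}\int_{\R^2}V^2dx,
$$
and it remains to take $V=\rho/(2\LL_{1,2})$. Conversely, \eqref{plane}
applied to the eigenfunctions of $-\Delta-V$ gives back \eqref{LT}. Thus $\kk$
is sharp already for real orthonormal families.

Next, for $e\in\Sp^2$ we set
$$
w(s)=w_e(s)=1+e\cdot s,\qquad
x=\frac{s-(e\cdot s)e}{1+e\cdot s}\in e^\perp\simeq\R^2 .
$$
The map $s\mapsto x$ is the stereographic projection from $-e$, and we use it
to identify functions on $\Sp^2$ and on $\R^2$. We have $w=2/(1+|x|^2)$, and
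the metric of the sphere is $w^2|dx|^2$. Hence
\begin{equation}\label{conf}
dS=w^2dx,\qquad \int_{\R^2}|\nabla f|^2dx=\int_{\Sp^2}|\nabla f|^2dS,
\end{equation}
each gradient being taken in the corresponding metric.

Let $\langle\,\cdot\,\rangle$ be the mean value over $e\in\Sp^2$. Since
$\langle e\cdot s\rangle=0$, $\langle(e\cdot s)^2\rangle=1/3$, and
$|\nabla w|^2=1-(e\cdot s)^2$ on the sphere, for every $s\in\Sp^2$ we have
\begin{equation}\label{means}
\langle w^2\rangle=\frac43,\qquad
\langle w\nabla w\rangle=\frac12\nabla\langle w^2\rangle=0,\qquad
\langle|\nabla w|^2\rangle=\frac23 .
\end{equation}

\subsection*{The scalar case}
In the first theorem there is no condition on the mean values.

\begin{theorem}\label{T:shift}
Let $\{\psi_j\}_{j=1}^N\subset H^1(\Sp^2)$ be orthonormal in $L_2(\Sp^2)$ and
let $\rho=\sum_{j=1}^N|\psi_j|^2$. Then
\begin{equation}\label{shift}
\int_{\Sp^2}\rho^2dS\le\kk\biggl(\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac N2\biggr).
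\end{equation}
For $N=1$ the constant $\kk$ can be replaced by $\kk_1$.
\end{theorem}

\begin{proof}
Fix $e$ and regard $\varphi_j=w\psi_j$ as functions on $\R^2$. By \eqref{conf}
they are orthonormal in $L_2(\R^2)$ and belong to $H^1(\R^2)$, and
$$
\int_{\R^2}\biggl(\sum_{j=1}^N|\varphi_j|^2\biggr)^2dx
=\int_{\R^2}w^4\rho^2dx=\int_{\Sp^2}w^2\rho^2dS.
$$
Therefore \eqref{plane} reads
$$
\int_{\Sp^2}w^2\rho^2dS\le\kk\sum_{j=1}^N\int_{\Sp^2}
\Bigl(w^2|\nabla\psi_j|^2+w\nabla w\cdot\nabla|\psi_j|^2
+|\nabla w|^2|\psi_j|^2\Bigr)dS,
$$
and for $N=1$ this holds with $\kk_1$. We average over $e$, use \eqref{means}
and divide by $4/3$.
\end{proof}

The following is our main result.

\begin{theorem}\label{T:main}
Let $\{\psi_j\}_{j=1}^N\subset H^1(\Sp^2)$ be orthonormal in $L_2(\Sp^2)$ with
$\int_{\Sp^2}\psi_jdS=0$, and let $\rho=\sum_{j=1}^N|\psi_j|^2$. Then
\begin{equation}\label{main}
\int_{\Sp^2}\rho^2dS+\frac N{6\pi}\le\kk\sum_{j=1}^N\|\nabla\psi_j\|^2.
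\end{equation}
The constant $\kk$ cannot be decreased, even if the term $N/(6\pi)$ is dropped.
Thus $\kk(\Sp^2)=\kk$, and no family gives equality in \eqref{kM}.
\end{theorem}

\begin{proof}
The family remains orthonormal when we adjoin $\psi_0=(4\pi)^{-1/2}$. This adds
$1/(4\pi)$ to the density and nothing to the kinetic energy. Since
$\int\rho\,dS=N$, Theorem~\ref{T:shift} for these $N+1$ functions gives
$$
\int_{\Sp^2}\rho^2dS+\frac{2N+1}{4\pi}\le
\kk\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac{\kk(N+1)}2\,.
$$
By \eqref{num} we have $2\pi\kk\le2/\sqrt3<7/6$, so that
\begin{equation}\label{rem}
\frac{2N+1-2\pi\kk(N+1)}{4\pi}\ge\frac{5N-1}{24\pi}\ge\frac N{6\pi}\,.
\end{equation}
This proves \eqref{main}.

We turn to sharpness. By the \emph{quotient} of a family we mean the integral
of the square of its density divided by its kinetic energy. Functions in
$C_0^\infty(\R^2)$ with zero integral are dense in $H^1(\R^2)$. Indeed, if
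$\chi\in C_0^\infty$ and $\int\chi\,dx=1$, then $R^{-2}\chi(x/R)$ has integral
$1$ and tends to zero in $H^1$ as $R\to\infty$. Hence, for any $\kk'<\kk$,
approximation followed by the Gram--Schmidt process yields a real orthonormal
family $\{\varphi_j\}_{j=1}^N\subset C_0^\infty(\R^2)$ with
$\int\varphi_jdx=0$ and quotient greater than $\kk'$. Fix $e$ and set
$$
\psi_j^\varepsilon=2w^{-2}\varepsilon^{-1}\varphi_j(x/\varepsilon).
$$
By \eqref{conf} these functions have zero mean on $\Sp^2$. Their supports shrink
to $e$ as $\varepsilon\to0$, and there $w=2+O(\varepsilon^2)$ and
$\nabla w=O(\varepsilon)$. It follows that their Gram matrix in $L_2(\Sp^2)$
tends to $I$, and
\begin{align*}
\varepsilon^2\int_{\Sp^2}\Bigl(\sum_j|\psi_j^\varepsilon|^2\Bigr)^2dS&\to
\frac14\int_{\R^2}\Bigl(\sum_j|\varphi_j|^2\Bigr)^2dx,\\
\varepsilon^2\int_{\Sp^2}|\nabla\psi_j^\varepsilon|^2dS&\to
\frac14\int_{\R^2}|\nabla\varphi_j|^2dx.
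\end{align*}
Orthonormalization acts by a matrix tending to $I$, and affects neither these
limits nor the zero mean condition. Therefore $\kk(\Sp^2)>\kk'$.
\end{proof}

\begin{remark}
The left-hand side of \eqref{rem} is nonnegative for all $N\ge1$ as soon as
$2\pi\kk=\LL_{1,2}/\LL_{1,2}^{\cl}\le3/2$. So the bound $1.456$ of \cite{FHJN}
is enough for the equality $\kk(\Sp^2)=\kk$. The result of \cite{RS} is needed
here only for the numerical estimate and the size of the remainder.
\end{remark}

\begin{remark}
For the $m^2$ spherical harmonics of degree less than $m$ we have
$\rho=m^2/(4\pi)$ and
\begin{equation}\label{shell}
\sum_{n=0}^{m-1}(2n+1)\Bigl(n(n+1)+\frac12\Bigr)=\frac{m^4}2\,.
\end{equation}
For each of these families \eqref{shift} becomes an equality if $\kk$ is
replaced by its semiclassical value $1/(2\pi)$. The same shift $1/2$ occurs in
the bounds for the Riesz means of the Laplacian on $\Sp^2$, see \cite{BLPS}.
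\end{remark}

\subsection*{The vector case}
All vector fields below are real. Let $\ks$ be the sharp constant in
\eqref{plane} for orthonormal families of divergence free fields in
$H^1(\R^2,\R^2)$.

\begin{theorem}\label{T:vec}
Let $\Omega\subseteq\Sp^2$ be a domain, let
$\{u_j\}_{j=1}^N\subset H_0^1(\Omega,T\Sp^2)$ be orthonormal in $L_2$, and let
$\rho=\sum_{j=1}^N|u_j|^2$. Then
\begin{equation}\label{vec}
\int_\Omega\rho^2dS\le2\kk\sum_{j=1}^N\bigl(\|\dv u_j\|^2+\|\rot u_j\|^2\bigr).
\end{equation}
If $\dv u_j=0$ for all $j$, then
\begin{equation}\label{sol}
\int_\Omega\rho^2dS\le\ks\sum_{j=1}^N\|\rot u_j\|^2,
\qquad\text{and}\qquad\frac1{2\pi}\le\ks\le\kk.
\end{equation}
The constants $2\kk$ and $\ks$ are sharp for every $\Omega$.
\end{theorem}

\begin{proof}
We begin in the plane. Let $v_j=(v_j^1,v_j^2)$ be orthonormal. The Gram matrices
of $\{v_j^1\}$ and $\{v_j^2\}$ add up to $I$, so both families are
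suborthonormal. With $\rho_i=\sum_j|v_j^i|^2$ we get
\begin{equation}\label{vecplane}
\int_{\R^2}(\rho_1+\rho_2)^2dx\le2\int_{\R^2}(\rho_1^2+\rho_2^2)\,dx
\le2\kk\sum_j\|\nabla v_j\|^2.
\end{equation}
The families $\{(\varphi_j,0),(0,\varphi_j)\}_j$ show that $2\kk$ is sharp.
If the $v_j$ are divergence free, then the rotated fields $(-v_j^2,v_j^1)$ are
curl free and hence orthogonal to all the $v_l$. Adjoining them doubles both the
density and the kinetic energy, and \eqref{vecplane} gives the known inequality
$\ks\le\kk$ (cf.\ \cite{CI}).

Now fix $e$. Given a tangent field $u\in H^1$, extended by zero to $\Sp^2$,
write the corresponding $1$-form as $v^1dx_1+v^2dx_2$. Then
$$
|v|=w|u|,\qquad \dv v=w^2\dv u,\qquad|\rot v|=w^2|\rot u|,
$$
where the left-hand sides are Euclidean and the right-hand sides are spherical.
By \eqref{conf} the map $u\mapsto v$ is an isometry of the $L_2$ spaces, and it
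preserves the divergence free condition. Since $v$, $\dv v$ and $\rot v$ are in
$L_2(\R^2)$, the Fourier transform shows that $v\in H^1$ and
$\|\nabla v\|^2=\|\dv v\|^2+\|\rot v\|^2$. Therefore
\begin{equation}\label{vecid}
\begin{aligned}
\int_{\R^2}|\nabla v_j|^2dx&=\int_{\Sp^2}w^2\bigl((\dv u_j)^2+(\rot u_j)^2\bigr)dS,\\
\int_{\R^2}\Bigl(\sum_j|v_j|^2\Bigr)^2dx&=\int_{\Sp^2}w^2\rho^2dS.
\end{aligned}
\end{equation}
We insert this into the planar inequalities and average over $e$. The factor
$\langle w^2\rangle$ cancels, and we obtain \eqref{vec} and the first inequality
in \eqref{sol}.

For sharpness we take $e\in\Omega$ and an almost optimal planar family
$\{v_j\}$. By density we may assume that it is smooth and compactly supported,
also in the divergence free case. For small $\varepsilon$ the fields on $\Sp^2$
corresponding to $\varepsilon^{-1}v_j(x/\varepsilon)$ are supported in $\Omega$.
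They are orthonormal, and they are divergence free if the $v_j$ are. On their
supports $w^2\to4$ uniformly, so by \eqref{vecid} their quotient tends to that
of $\{v_j\}$.

Finally, consider the $N=m^2-1$ divergence free eigenfields of the vector
Laplacian on $\Sp^2$ with eigenvalues $n(n+1)$, $1\le n<m$. By \eqref{shell}
their kinetic energy is $N(N+1)/2$, while $\int\rho^2dS\ge N^2/(4\pi)$. Letting
$m\to\infty$ we find that $\ks\ge1/(2\pi)$.
\end{proof}

\subsection*{Domains on $\Sp^2$}
Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of a domain
$\Omega\subset\Sp^2$ with $|\Omega|<4\pi$. Let $\kk(\Omega)$ be the sharp
constant in \eqref{kM} for orthonormal families in $H_0^1(\Omega)$, with no
condition on the mean values.

\begin{theorem}\label{T:dom}
The constant $\kk(\Omega)$ satisfies
$$
\max\Bigl\{\kk,\frac1{|\Omega|\lambda_1(\Omega)}\Bigr\}\le\kk(\Omega)\le
\kk\Bigl(1+\frac1{2\lambda_1(\Omega)}\Bigr)\le\frac{4\pi\kk}{4\pi-|\Omega|}\,.
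$$
\end{theorem}

\begin{proof}
We extend the functions by zero and use
$N\le\lambda_1(\Omega)^{-1}\sum_j\|\nabla\psi_j\|^2$ in \eqref{shift}. This
gives the middle inequality. The last one follows from the bound
$\lambda_1(\Omega)\ge(4\pi-|\Omega|)/(2|\Omega|)$ of
\cite[Corollary~3.2]{ILBLY}, which is also a consequence of \eqref{Nash} below.
The concentrating families from Theorem~\ref{T:main} with $e\in\Omega$ give
$\kk(\Omega)\ge\kk$. The other lower bound comes from the normalized first
eigenfunction $\psi$, for which $\int\psi^4dS\ge1/|\Omega|$.
\end{proof}

\begin{remark}
Thus $\kk(\Omega)$ is comparable to $1+\lambda_1(\Omega)^{-1}$, uniformly in
$\Omega$. In terms of the area we get
$\kk(\Omega)\le2.31/(4\pi-|\Omega|)$, to be compared with
$12/(4\pi-|\Omega|)$ in \cite{IL}.
\end{remark}

\subsection*{The torus}
Let $\T^2=(\R/2\pi\mathbb Z)^2$.

\begin{theorem}\label{T:torus}
Let $\{\psi_j\}_{j=1}^N\subset H^1(\T^2)$ be orthonormal in $L_2(\T^2)$ and let
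$\rho=\sum_{j=1}^N|\psi_j|^2$. Then
\begin{equation}\label{torshift}
\int_{\T^2}\rho^2dx\le\kk\biggl(\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac N6\biggr).
\end{equation}
If all the $\psi_j$ have zero mean, the term $N/6$ can be omitted. Moreover,
$\kk(\T^2)=\kk$.
\end{theorem}

\begin{proof}
We regard the $\psi_j$ as periodic functions on $\R^2$. For $n\in\mathbb N$ let
$$
\Xi_n=\Bigl\{\frac{2l-n-1}{2n}:\ l=1,\dots,n\Bigr\}^2,\qquad
\sum_{\xi\in\Xi_n}\xi=0,\qquad
\frac1{n^2}\sum_{\xi\in\Xi_n}|\xi|^2=\frac{n^2-1}{6n^2}\,.
$$
The $n^2N$ functions $n^{-1}e^{i\xi\cdot x}\psi_j(x)$ are orthonormal on the
square $(0,2\pi n)^2$. To see this, split the square into $n^2$ period cells
and note that
$\sum_{m\in\{0,\dots,n-1\}^2}e^{2\pi i(\xi-\xi')\cdot m}=0$ for $\xi\ne\xi'$.

Let $\zeta\in C_0^\infty((0,2\pi)^2)$, $0\le\zeta\le1$, and
$\zeta_n(x)=\zeta(x/n)$. The functions $n^{-1}\zeta_ne^{i\xi\cdot x}\psi_j$ are
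suborthonormal in $L_2(\R^2)$ and have density $\zeta_n^2\rho$. In their
kinetic energy the terms linear in $\xi$ cancel, so \eqref{plane} gives
$$
\int_{\R^2}\zeta_n^4\rho^2dx\le\kk\sum_{j=1}^N\int_{\R^2}
\Bigl(|\nabla(\zeta_n\psi_j)|^2+\frac16\zeta_n^2|\psi_j|^2\Bigr)dx.
$$
We divide by $n^2$ and let $n\to\infty$. The terms containing
$\nabla\zeta_n=O(1/n)$ disappear, and by periodicity we are left with
$$
\int\zeta^4dx\int_{\T^2}\rho^2dx\le\kk\int\zeta^2dx\,
\biggl(\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac N6\biggr).
$$
Letting $\zeta\uparrow1$ we obtain \eqref{torshift}.

If the mean values vanish, we adjoin $\psi_0=1/(2\pi)$ and find from
\eqref{torshift} and \eqref{num} that
\begin{align*}
\kk\sum_{j=1}^N\|\nabla\psi_j\|^2-\int_{\T^2}\rho^2dx
&\ge\frac{2N+1}{4\pi^2}-\frac{\kk(N+1)}6\\
&\ge(N+1)\Bigl(\frac3{8\pi^2}-\frac1{6\sqrt3\,\pi}\Bigr)>0.
\end{align*}
Hence $\kk(\T^2)\le\kk$. For the reverse inequality we rescale the planar
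family $\{\varphi_j\}$ from the proof of Theorem~\ref{T:main} so that it fits
into one period cell.
\end{proof}

\begin{remark}
For a rectangular torus of area $4\pi^2$ with ratio of the periods
$\alpha\ge1$, the same proof gives \eqref{torshift} with
$(\alpha+\alpha^{-1})/12$ in place of $1/6$. The sharp constant for families
with zero mean is therefore still $\kk$ whenever
$\alpha+\alpha^{-1}\le9\sqrt3/(2\pi)$, in particular for $\alpha\le1.97$. Some
restriction is necessary, since the quotient of the first nonconstant
eigenfunction is $3\alpha/(8\pi^2)$.
\end{remark}

\subsection*{The Ladyzhenskaya inequality}
Adjoining a constant increases the number of functions. To obtain the sharp
constant for $N=1$ we therefore use the zero mean condition differently.

\begin{theorem}\label{T:Lad}
Let $M=\Sp^2$ or $M=\T^2$. Every $\psi\in H^1(M)$ with zero mean satisfies
\begin{equation}\label{Lad}
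\|\psi\|_{L_4}^4\le\kk_1\|\psi\|^2\|\nabla\psi\|^2,\qquad
\kk_1=\frac2{\|Q\|^2}=0.1709\ldots,
\end{equation}
and the constant is sharp.
\end{theorem}

\begin{proof}
Sharpness follows from the concentration arguments above with $N=1$. It is
enough to prove \eqref{Lad} for real $\psi\ne0$. The complex case then follows
from $\|\psi\|_{L_4}^2\le\|\operatorname{Re}\psi\|_{L_4}^2+
\|\operatorname{Im}\psi\|_{L_4}^2$ and the Cauchy--Schwarz inequality.

Let $M=\Sp^2$. We first prove, by the Berezin--Li--Yau argument, the Nash type
inequality
\begin{equation}\label{Nash}
\|\nabla f\|^2+\frac12\|f\|^2\ge2\pi\frac{\|f\|^4}{\|f\|_{L_1}^2},
\qquad 0\ne f\in H^1(\Sp^2).
\end{equation}
The projection $\Pi_n$ onto the spherical harmonics of degree $n$ has kernel
$\frac{2n+1}{4\pi}P_n(s\cdot s')$, where the Legendre polynomial satisfies
$|P_n|\le1$. Hence $\|\Pi_nf\|^2\le\frac{2n+1}{4\pi}\|f\|_{L_1}^2$, and for
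$E>0$
$$
E\|f\|^2-\|\nabla f\|^2-\frac12\|f\|^2\le
\frac{\|f\|_{L_1}^2}{4\pi}\sum_{n\ge0}(2n+1)\Bigl(E-n(n+1)-\frac12\Bigr)_+.
$$
By \eqref{shell} the sum equals $m^2E-m^4/2$ for some $m\ge0$, so it is at most
$E^2/2$. The choice $E=4\pi\|f\|^2/\|f\|_{L_1}^2$ gives \eqref{Nash}.

Now let $\psi_\pm$ be the positive and negative parts of $\psi$, and set
$m_\pm=\|\psi_\pm\|^2$, $T_\pm=\|\nabla\psi_\pm\|^2$. The zero mean condition
says that $\|\psi_+\|_{L_1}=\|\psi_-\|_{L_1}=:\sigma>0$. Since
$\sigma^2\le m_\pm|\{\pm\psi>0\}|$, we have
$$
\frac1{m_+}+\frac1{m_-}\le\frac{4\pi}{\sigma^2}\,.
$$
Together with \eqref{Nash} this gives
$$
T_\pm\ge\frac{m_\pm^2}2\Bigl(\frac1{m_+}+\frac1{m_-}\Bigr)-\frac{m_\pm}2
=\frac{m_\pm^2}{2m_\mp}\,.
$$
Applying Theorem~\ref{T:shift} with $N=1$ to each of
$\psi_\pm/\sqrt{m_\pm}$, we conclude that
$$
\|\psi\|_{L_4}^4\le\kk_1\sum_\pm\Bigl(m_\pm T_\pm+\frac{m_\pm^2}2\Bigr)
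\le\kk_1(m_++m_-)(T_++T_-).
$$
This is \eqref{Lad}. By scaling, it holds on a sphere of any radius.

Let $M=\T^2$. On a flat torus the least perimeter for a given area is attained
by a disc, a band, or the complement of a disc \cite{HHM}. Hence the perimeter
$P$ of a subset of $\T^2$ of area $a$ satisfies
$$
P^2\ge\min\bigl\{4\pi a,\ 16\pi^2,\ 4\pi(4\pi^2-a)\bigr\}\ge\frac{a(4\pi^2-a)}\pi\,.
$$
The right-hand side is the squared perimeter of a cap of area $a$ on the sphere
of radius $\sqrt\pi$, whose total area is $4\pi^2=|\T^2|$. Let $\psi^*$ be the
function on this sphere that is equimeasurable with $\psi$ and whose superlevel
sets are concentric caps. By the P\'olya--Szeg\H{o} principle (see \cite{BM}),
the comparison of the perimeters implies $\|\nabla\psi^*\|\le\|\nabla\psi\|$.
Since $\psi^*$ has zero mean and the same $L_2$ and $L_4$ norms as $\psi$, the
result follows from the spherical case.
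\end{proof}

\section{Spectral inequalities on $\Sp^d$}\label{sec3}

For eigenvalue moments of order $\gamma$ the weight $w^2$ is replaced by
$w^{2\gamma}$.

\begin{theorem}\label{T:Sd}
Let $d\ge2$, $\gamma\ge1$, and let $V\in L_{\gamma+d/2}(\Sp^d)$ be real. Then,
in the whole space $L_2(\Sp^d)$,
\begin{equation}\label{Sd}
\Tr(-\Delta+c_{\gamma,d}-V)_-^\gamma\le
\LL_{\gamma,d}\int_{\Sp^d}V_+^{\gamma+d/2}dS,
\end{equation}
where
$$
c_{\gamma,d}=\frac{d(d-2)}4+\frac{d\gamma^2}{4\gamma+d-2}\,.
$$
The constant $\LL_{\gamma,d}$ is sharp.
\end{theorem}

\begin{proof}
We define $w$, $x$ and $\langle\,\cdot\,\rangle$ as before, now with
$e\in\Sp^d$. Then $dS=w^ddx$, and the conformal invariance of the conformal
Laplacian gives, for $f\in H^1(\Sp^d)$,
\begin{equation}\label{confd}
\int_{\R^d}|\nabla(w^{d/2-1}f)|^2dx=
\int_{\Sp^d}\Bigl(|\nabla f|^2+\frac{d(d-2)}4|f|^2\Bigr)dS.
\end{equation}
The number $b=\langle w^{2\gamma}\rangle$ does not depend on $s$, so that
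$\langle\nabla w^{2\gamma}\rangle=0$. As a function of $e$, the variable $w$ is
distributed on $(0,2)$ with density proportional to $(t(2-t))^{d/2-1}$, and
$|\nabla w|^2=w(2-w)$. One integration by parts gives
\begin{equation}\label{meansd}
\frac{\langle|\nabla w^\gamma|^2\rangle}{b}=
\gamma^2\,\frac{\int_0^2t^{2\gamma+d/2-2}(2-t)^{d/2}dt}
{\int_0^2t^{2\gamma+d/2-1}(2-t)^{d/2-1}dt}=\frac{d\gamma^2}{4\gamma+d-2}\,.
\end{equation}

Let $-\mu_1,\dots,-\mu_N$ be the negative eigenvalues of
$-\Delta+c_{\gamma,d}-V$, with orthonormal eigenfunctions $\psi_j$. For fixed
$e$ consider the operator $H_e=-\Delta-w^2V$ in $L_2(\R^d)$, with quadratic form
$h_e$, and the functions $\varphi_j=w^{\gamma-1+d/2}\psi_j\in H^1(\R^d)$. By
\eqref{LT},
\begin{equation}\label{He}
\Tr(H_e)_-^\gamma\le\LL_{\gamma,d}\int_{\Sp^d}w^{2\gamma}V_+^{\gamma+d/2}dS.
\end{equation}
By \eqref{confd},
$$
h_e[\varphi_j]=\int_{\Sp^d}\Bigl(|\nabla(w^\gamma\psi_j)|^2+
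\Bigl(\frac{d(d-2)}4-V\Bigr)w^{2\gamma}|\psi_j|^2\Bigr)dS.
$$
Expanding the gradient and using \eqref{meansd} we find that
\begin{equation}\label{hmean}
\langle h_e[\varphi_j]\rangle=-b\mu_j.
\end{equation}

If $\gamma=1$, the $\varphi_j$ are orthonormal, so
$-\sum_jh_e[\varphi_j]\le\Tr(H_e)_-$. Averaging over $e$ proves \eqref{Sd}.

If $\gamma>1$, we set $q=\gamma/(\gamma-1)$ and
$$
\varGamma=\sum_j\mu_j^{\gamma-1}(\cdot,\psi_j)\psi_j,\qquad
\varGamma_e=\sum_j\mu_j^{\gamma-1}(\cdot,\varphi_j)\varphi_j.
$$
The unitary map $\psi\mapsto w^{d/2}\psi$ from $L_2(\Sp^d)$ onto $L_2(\R^d)$
takes $w^{\gamma-1}\varGamma w^{\gamma-1}$ to $\varGamma_e$. The
Araki--Lieb--Thirring inequality $\Tr(BAB)^q\le\Tr B^qA^qB^q$, valid for
$A,B\ge0$ and $q\ge1$ (see \cite{A}, \cite{LT}), gives
$$
\Tr\varGamma_e^q\le\sum_j\mu_j^\gamma\int_{\Sp^d}w^{2\gamma}|\psi_j|^2dS.
$$
On the other hand, by Young's inequality for traces,
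$$
-\sum_j\mu_j^{\gamma-1}h_e[\varphi_j]\le\Tr\bigl((H_e)_-\varGamma_e\bigr)\le
\frac1\gamma\Tr(H_e)_-^\gamma+\frac1q\Tr\varGamma_e^q.
$$
We combine the last two inequalities with \eqref{He} and average over $e$. In
view of \eqref{hmean} the result is
$$
b\sum_j\mu_j^\gamma\le\frac b\gamma\,\LL_{\gamma,d}\int_{\Sp^d}V_+^{\gamma+d/2}dS
+\frac bq\sum_j\mu_j^\gamma,
$$
which is \eqref{Sd}.

For sharpness let $0\le U\in C_0^\infty(\R^d)$ and take
$V=\varepsilon^{-2}U(y/\varepsilon)$ in normal coordinates $y$ at some point.
In the variables $y/\varepsilon$ the rescaled metric converges to the Euclidean
one uniformly on compact sets. The min--max principle with compactly supported
trial functions then gives
$$
\liminf_{\varepsilon\to0}\varepsilon^{2\gamma}\Tr(-\Delta+c_{\gamma,d}-V)_-^\gamma
\ge\Tr(-\Delta_{\R^d}-U)_-^\gamma,
$$
while $\varepsilon^{2\gamma}\int V^{\gamma+d/2}dS\to\int U^{\gamma+d/2}dx$.
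\end{proof}

\begin{remark}
For $\gamma\ge3/2$ the constant in \eqref{Sd} is the semiclassical one. By the
Aizenman--Lieb argument \cite{AL}, the shift
$c_{3/2,d}=d(d+1)^2/(4(d+4))$ suffices for all these $\gamma$. For $\gamma\ge2$
semiclassical inequalities on immersed manifolds were obtained from commutator
identities by Harrell and Stubbe \cite{HS}; on $\Sp^d$ their mean curvature term
is the larger shift $d^2/4$. Sharp Euclidean inequalities in a range of
exponents below $3/2$ have recently been announced in \cite{CDL}, and those with
$\gamma\ge1$ carry over to $\Sp^d$ by Theorem~\ref{T:Sd}.
\end{remark}

For vector fields on $\Sp^2$ the shift is absorbed by the curvature. Let
$-\boldsymbol\Delta$ be the vector Laplacian, whose quadratic form is
$\|\dv u\|^2+\|\rot u\|^2$, and let $\mathbf P$ be the orthogonal projection onto
the divergence free fields.

\begin{theorem}\label{T:vecspec}
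Let $\gamma\ge3/2$ and let $V\in L_{\gamma+1}(\Sp^2)$ be real. Then
\begin{align}
\Tr(-\boldsymbol\Delta-V)_-^\gamma&\le
2\LL^{\cl}_{\gamma,2}\int_{\Sp^2}V_+^{\gamma+1}dS,\label{hodge}\\
\Tr\bigl(\mathbf P(-\boldsymbol\Delta-V)\mathbf P\bigr)_-^\gamma&\le
\LL^{\cl}_{\gamma,2}\int_{\Sp^2}V_+^{\gamma+1}dS,\label{stokes}
\end{align}
where $\LL^{\cl}_{\gamma,2}=1/(4\pi(\gamma+1))$. Both constants are sharp.
\end{theorem}

\begin{proof}
The rotation $J$ through the angle $\pi/2$ makes $T\Sp^2$ a Hermitian line
bundle and commutes with the covariant derivative $\nabla$. In stereographic
coordinates the unit field $w^{-1}\partial_{x_1}$ identifies a tangent field $u$
with a complex function $\psi$. Then $|u|=|\psi|$ and
$$
\int_{\Sp^2}|\nabla u|^2dS=\int_{\R^2}|(\nabla-iA)\psi|^2dx,
$$
where the connection form $A$ is real and smooth on $\R^2$. For $\gamma=3/2$,
inequality \eqref{LT} holds with the semiclassical constant for the magnetic
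operator $-(\nabla-iA)^2-V$, for any real $A\in L_{2,\mathrm{loc}}$
\cite[Section~3]{LW}. Moreover, just as for scalar functions,
$$
|\nabla(w^\gamma u)|^2=w^{2\gamma}|\nabla u|^2+
\tfrac12\nabla w^{2\gamma}\cdot\nabla|u|^2+|\nabla w^\gamma|^2|u|^2 .
$$
The proof of \eqref{Sd} therefore applies with $d=2$, $\gamma=3/2$ and
$H_e=-(\nabla-iA)^2-w^2V$. Since $c_{3/2,2}=3/4$, and real multiplicities are
twice the complex ones, it gives
$$
\Tr\bigl(\nabla^*\nabla+\tfrac34-V\bigr)_-^{3/2}\le
2\LL^{\cl}_{3/2,2}\int_{\Sp^2}V_+^{5/2}dS.
$$
By the Weitzenb\"ock formula $-\boldsymbol\Delta=\nabla^*\nabla+1$, and
\eqref{hodge} follows for $\gamma=3/2$. For $\gamma>3/2$ we apply this to $V-t$
and integrate against $t^{\gamma-5/2}dt$ over $t>0$, as in \cite{AL}.

Let $u_j$ be orthonormal eigenfields of the operator in \eqref{stokes} with
negative eigenvalues $-\mu_j$. The fields $Ju_j$ are gradients, so the family
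$\{u_j,Ju_j\}$ is orthonormal. The form of $H=-\boldsymbol\Delta-V$ takes the
value $-\mu_j$ on both $u_j$ and $Ju_j$. By Jensen's inequality
$\mu_j^\gamma\le(H_-^\gamma u_j,u_j)$, and the same holds for $Ju_j$. Hence
$2\sum_j\mu_j^\gamma\le\Tr H_-^\gamma$, which proves \eqref{stokes}.

Both constants are approached by constant potentials $V=E\to\infty$, because
$\sum_{n\ge1}(2n+1)(E-n(n+1))_+^\gamma\sim E^{\gamma+1}/(\gamma+1)$.
\end{proof}

\begin{remark}
By duality, Theorem~\ref{T:main} says that for $d=2$ and $\gamma=1$ the shift in
\eqref{Sd} can be dropped if the operator is compressed to the functions with
zero mean. For $\gamma>1$ the Aizenman--Lieb argument then gives the constant
$(2/\sqrt3)\LL^{\cl}_{\gamma,2}$ for this compression. We have not proved that
the sharp constant is $\LL_{\gamma,2}$ in this case.
\end{remark}

\section{The Navier--Stokes attractor in a domain on $\Sp^2$}\label{sec4}

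Consider in a domain $\Omega\subset\Sp^2$ the system
$$
\partial_tu+\nabla_uu+\nabla p=\nu\boldsymbol\Delta u+f,\qquad
\dv u=0,\qquad u|_{\partial\Omega}=0.
$$
Its phase space is the $L_2$ closure of the smooth divergence free fields with
compact support in $\Omega$. For $f$ in this space the system has a global
attractor $\mathscr A$, see \cite[Section~3]{IL}.

\begin{theorem}\label{T:dim}
For the fractal dimension of $\mathscr A$ we have
$$
\dim_F\mathscr A\le\frac1{2\pi}\Bigl(\frac{\ks}2\Bigr)^{1/2}
\frac{\|f\||\Omega|}{\nu^2}\le
\frac1{3^{1/4}(2\pi)^{3/2}}\frac{\|f\||\Omega|}{\nu^2}\,.
$$
\end{theorem}

\begin{proof}
Suppose that $\int\rho^2dS\le c_{\mathrm{LT}}\sum_j\|\rot u_j\|^2$ for all
orthonormal divergence free families in $H_0^1(\Omega,T\Sp^2)$. It is shown in
\cite[proof of Theorem~3.1]{IL} that the sum $q(m)$ of the first $m$ global
Lyapunov exponents then satisfies
$$
q(m)\le-\frac{\pi\nu m^2}{|\Omega|}+
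\frac{c_{\mathrm{LT}}\|f\|^2|\Omega|}{8\pi\nu^3}\,,
$$
and that $\dim_F\mathscr A$ does not exceed the positive zero of the right-hand
side. By Theorem~\ref{T:vec} and \eqref{num} we can take
$c_{\mathrm{LT}}=\ks\le1/(\sqrt3\,\pi)$.
\end{proof}

\begin{remark}
It was noted in \cite[Remark~3.1]{IL} that the dimension estimates for planar and
for spherical domains differed only through the available Lieb--Thirring
constants. By Theorem~\ref{T:vec} the sharp constants coincide, so the method now
gives the same estimate in both geometries. The value of $\ks$ remains unknown;
it lies between $1/(2\pi)$ and $1/(\sqrt3\,\pi)$.
\end{remark}

\end{document}
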